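\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbT}{\mathbb T}
\DeclareMathOperator{\re}{Re}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\title{A formula for unitary dilations with constrained numerical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bercovici and Timotin proved that, for a contraction $T$ on $\HH$ whose two
defect indices equal $n<\infty$, every support line of $\overline{W(T)}$
supports the closed numerical range of some unitary dilation on
$\HH\oplus\bbC^n$. We give a short proof, based on explicit unitary dilations
of the form $\lambda+X(T-\lambda)X^*$. The same formula also yields the
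constrained dilation theorem of Choi and Li.
\end{abstract}

\maketitle

\section{Dilations and half-planes}

Let $\HH$ be a nonzero complex Hilbert space, $\LL(\HH)$ the algebra of its
bounded operators, and $\bbT$ the unit circle. Scalars are identified with
multiples of the identity. For $T\in\LL(\HH)$ we write $\sigma(T)$ for the
spectrum, $\re T=(T+T^*)/2$ for the real part, and
\[
W(T)=\{\langle Th,h\rangle: h\in\HH,\ \|h\|=1\}
\]
for the \emph{numerical range}. Thus $W(T)$ lies in the half-plane
$\{\re z\le c\}$ exactly when $\re T\le c$. We need only two classical facts
about this set; see \cite[Ch.~1]{GR}.

\begin{proposition}\label{pr:basic}
For every $T\in\LL(\HH)$, the set $W(T)$ is convex and
$\sigma(T)\subset\overline{W(T)}$.
\end{proposition}

From now on $T$ is a contraction. Put $D_T=(I-T^*T)^{1/2}$ and
$\DD_T=\overline{D_T\HH}$; the numbers $\dim\DD_T$ and $\dim\DD_{T^*}$ are the
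\emph{defect indices} of $T$. A \emph{unitary dilation} of $T$ is a unitary
operator $U$, on a space $\KK\supset\HH$, whose compression to $\HH$ is $T$. In
particular $W(T)\subset W(U)$. If $\dim(\KK\ominus\HH)=n$, then $U$ is a
\emph{unitary $n$-dilation}. Such dilations exist when both defect indices
equal $n$: for any unitary $\Omega:\DD_T\to\DD_{T^*}$, the relation
$TD_T=D_{T^*}T$ shows that
\begin{equation}\label{eq:standard}
\begin{pmatrix} T& D_{T^*}\Omega\\ D_T&-T^*\Omega\end{pmatrix}
\end{equation}
is unitary on $\HH\oplus\DD_T$ (see also \cite[Section~3]{BGT}).

Choi and Li~\cite{CL} proved that a contraction with $\re T\le c$ has a unitary
dilation $U$ on $\HH\oplus\HH$ with $\re U\le c$. This settled the closed
version of a problem of Halmos~\cite{Hal}: the sets $\overline{W(U)}$, as $U$
runs over the unitary dilations of $T$, intersect in $\overline{W(T)}$. When
both defect indices equal $n<\infty$, Bercovici and
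Timotin~\cite[Theorem~2.4]{BT} showed that each support line of
$\overline{W(T)}$ supports $\overline{W(U)}$ for some unitary $n$-dilation $U$,
and hence that
\begin{equation}\label{eq:intersection}
\overline{W(T)}=\bigcap\{\overline{W(U)}: U\text{ is a unitary $n$-dilation of }T\}.
\end{equation}
The matrix case is due to Gau and Wu~\cite{GW} for $n=1$ and to Gau, Li and
Wu~\cite{GLW} in general. Certain infinite dimensional cases were treated with
functional models in \cite{CGP,BGT}, and the full statement was conjectured
in~\cite{BGT}.

The argument of~\cite{BT} is the simplest earlier one that we know, and it is
also the basis of the higher rank version of~\eqref{eq:intersection}
in~\cite{DM}. It moves the support line slightly outward and takes a point
$\lambda$ where the new line meets $\bbT$. A dilation having $\lambda$ as an
eigenvalue of multiplicity $n$ is built by induction, from an extension lemma
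for partial isometries that uses the Fredholm index. The spectrum of this
dilation beyond the line is shown to be empty by combining its discreteness
with a count of eigenvectors. A compactness argument then brings the line back.

We keep the choice of $\lambda$ and the final compactness argument, and replace
everything in between by the formula
\[
U_\lambda-\lambda=X(T-\lambda)X^*.
\]
It defines the dilation, and it makes evident that $\re(T-\lambda)\le0$ implies
$\re(U_\lambda-\lambda)\le0$. No induction, Fredholm theory or spectral
analysis of the dilation is needed. The complete proof is in
Section~\ref{se:finite}. Section~\ref{se:arbitrary} is a supplement, in which
the same formula gives the theorem of Choi and Li.

\section{Finite defect indices}\label{se:finite}

Set $\KK=\HH\oplus\DD_T$, identify $\HH$ with $\HH\oplus\{0\}$, and let
$V:\HH\to\KK$ be the isometry $Vh=Th\oplus D_Th$. Any unitary operator on $\KK$
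that extends $V$ is a dilation of $T$. The following lemma holds for every
contraction.

\begin{lemma}\label{le:formula}
Let $\lambda\in\bbT\setminus\sigma(T)$, and define $X:\HH\to\KK$ by
$Xh=h\oplus D_T(T-\lambda)^{-1}h$. Then
\begin{equation}\label{eq:formula}
U_\lambda=\lambda+X(T-\lambda)X^*
\end{equation}
is a unitary extension of $V$. If $\re T\le\re\lambda$, then
$\re U_\lambda\le\re\lambda$.
\end{lemma}

\begin{proof}
Write $A=T-\lambda$. For $h\in\HH$ we have $X^*h=h$, so
\[
U_\lambda h=\lambda h+(Ah\oplus D_Th)=Vh.
\]
Since $D_T^2=I-(A+\lambda)^*(A+\lambda)=-A^*A-\bar\lambda A-\lambda A^*$, we
also have
\begin{equation}\label{eq:gram}
X^*X=I+(A^*)^{-1}D_T^2A^{-1}=-\bar\lambda(A^*)^{-1}-\lambda A^{-1}.
\end{equation}
Thus $A^*X^*XA$ and $AX^*XA^*$ are both equal to $-\bar\lambda A-\lambda A^*$,
and therefore
\begin{align*}
U_\lambda^*U_\lambda&=I+X(\bar\lambda A+\lambda A^*+A^*X^*XA)X^*=I,\\
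U_\lambda U_\lambda^*&=I+X(\bar\lambda A+\lambda A^*+AX^*XA^*)X^*=I.
\end{align*}
The last assertion follows from $\re(U_\lambda-\lambda)=X(\re A)X^*$.
\end{proof}

\begin{theorem}[Bercovici--Timotin]\label{th:main}
Let $T$ be a contraction whose defect indices both equal $n<\infty$.
\begin{enumerate}
\item Every closed half-plane containing $W(T)$ contains $\overline{W(U)}$ for
some unitary $n$-dilation $U$ of $T$. In particular, every support line of
$\overline{W(T)}$ is a support line of $\overline{W(U)}$ for some such $U$.
\item Equality \eqref{eq:intersection} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Multiplying $T$ and its dilations by a unimodular constant, we may suppose that
the half-plane is $\{\re z\le c\}$; necessarily $c\ge-1$. If $c\ge1$, the
dilation \eqref{eq:standard} will do. If $c<1$, choose $\lambda_k\in\bbT$ with
$\re\lambda_k$ strictly decreasing to $c$. These points are outside $\sigma(T)$
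by Proposition~\ref{pr:basic}, so Lemma~\ref{le:formula} gives unitary
extensions $U_{\lambda_k}$ of $V$ with $\re U_{\lambda_k}\le\re\lambda_k$.

All of these operators agree on $\HH$. Being unitary, they all map the
$n$-dimensional space $\KK\ominus\HH$ onto the same space $\KK\ominus V\HH$.
Hence a subsequence converges in norm, and its limit $U$ is a unitary extension
of $V$ with $\re U\le c$. If the line $\{\re z=c\}$ meets $\overline{W(T)}$,
then it meets the larger set $\overline{W(U)}$, and so supports it. This
proves~(1).

The convex set $\overline{W(T)}$ is the intersection of the closed half-planes
that contain it, so (2) follows from (1).
\end{proof}

The limit serves only to reach the support line exactly. A point
$z\notin\overline{W(T)}$ with $|z|\le1$ is already excluded by one of the
explicit dilations: rotate so that $\re T\le c<\re z$, and take $U_\lambda$
with $c<\re\lambda<\re z$.

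Note that $\ker(U_\lambda-\lambda)=\ker X^*$ is a graph over $\DD_T$, and so
has dimension $n$. Thus $U_\lambda$ has the property that is obtained
inductively in \cite[Proposition~2.2]{BT}, although our proof does not use it.
The unitarity computation also has a precedent in numerical linear algebra,
where matrices $I-YSY^*$ with $Y^*Y=S^{-1}+(S^*)^{-1}$ appear as block
Householder transformations and serve to complete orthonormal systems; see
\cite{Pug,SB}. For $\lambda=1$, relations \eqref{eq:formula} and
\eqref{eq:gram} are of this form. What matters here is that the middle factor
can be taken to be $T-\lambda$ itself, so that the dilation inherits the
inequality satisfied by~$T$.

\section{Arbitrary defect indices}\label{se:arbitrary}

When $c<1$, the proof above uses the hypothesis on the defect indices only to
obtain a convergent subsequence. In general a weak limit of unitary operators
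need not be unitary, but this difficulty disappears after a Cayley transform.
We keep the notation $\KK$ and $V$ of Section~\ref{se:finite}.

\begin{theorem}\label{th:arbitrary}
Let $T$ be any contraction with $\re T\le c<1$. Then $V$ has a unitary
extension $U$ on $\HH\oplus\DD_T$ with $\re U\le c$.
\end{theorem}

\begin{proof}
If $U$ is unitary, then $I-U$ is normal and $(I-U)^*(I-U)=2-2\re U$. So, for
$r<1$,
\begin{equation}\label{eq:criterion}
\re U\le r\iff I-U\text{ is invertible and }\|(I-U)^{-1}\|^2\le\frac1{2-2r}.
\end{equation}
Choose $\lambda_k\in\bbT\setminus\{1\}$ with $\re\lambda_k$ strictly decreasing
to $c$. By Lemma~\ref{le:formula} and \eqref{eq:criterion}, the operators
$G_k=(I-U_{\lambda_k})^{-1}$ exist and satisfy
\[
G_k+G_k^*=I,\qquad G_k(h-Vh)=h\quad(h\in\HH),\qquad
\|G_k\|^2\le\frac1{2-2\re\lambda_k}.
\]
This bounded sequence has a cluster point $G$ in the weak operator topology.
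The two identities hold for $G$, and $\|G\|^2\le1/(2-2c)$. Since $\re G=1/2$,
the operator $G$ is normal and invertible. Consequently
$U=I-G^{-1}=-G^*G^{-1}$ is unitary. It extends $V$ because $G^{-1}h=h-Vh$ for
$h\in\HH$, and $\re U\le c$ by \eqref{eq:criterion}.
\end{proof}

Taking the direct sum of $U$ with $-I$ on $\HH\ominus\DD_T$, we obtain a
unitary dilation on $\HH\oplus\HH$ whose real part is still at most $c$. This
is the theorem of Choi and Li~\cite[Theorem~2.1]{CL}; for $c\ge1$ any unitary
dilation on $\HH\oplus\HH$ suffices.

The passage to Cayley transforms is the classical device of extension theory.
It turns Theorem~\ref{th:arbitrary} into an instance of Kre\u{\i}n's
theorem~\cite{Kr} that a bounded symmetric operator defined on a subspace has a
selfadjoint extension with the same norm. That theorem is not used in any of
the proofs above.

\end{document}
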